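\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black,bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}^\infty_+}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
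\DeclareMathOperator{\dive}{div}


\title[Convex bodies with equal X-rays]{Convex bodies with equal higher-dimensional X-rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a convex body in $\R^d$ is determined by finitely many $k$-dimensional X-rays, that is, by the volumes of its sections with all translates of finitely many $k$-dimensional subspaces. For $k=1$ four suitable X-rays are known to suffice. We show that for $2\leq k\leq d-1$ no finite number does, which settles the higher-dimensional form of Hammer's X-ray problem. In fact, a generic smooth convex body is not determined even if the subspaces are chosen with full knowledge of the body. For rational hyperplanes we find counterexamples among lattice polytopes with a common normal fan. We also show that the assumptions on $k$ and on the body cannot be dropped.
\end{abstract}

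\maketitle

\section{Introduction}

A tomographic device sees an object through integrals over lines or planes, and it does so in only finitely many directions. Such data do not suffice to distinguish arbitrary densities~\cite{SSW} or arbitrary measurable sets~\cite{Lorentz}. Hammer~\cite{Hammer} asked how many directions are needed if the object is known to be convex. His question became one of the starting points of geometric tomography~\cite{Gardner}.

This article is about the version of the question in which one integrates over planes of dimension at least two. For a convex body $K\subset\R^d$ and a linear subspace $S$ of dimension $k$, the $k$-dimensional X-ray of $K$ parallel to $S$ is the function
\[
X_SK(\by)\ =\ \vol_k\big(K\cap(\by+S)\big)\, ,\qquad \by\in S^\perp\, .
\]
Subspaces $S_1,\ldots,S_m$ are said to \emph{verify} $K$ if no other convex body has the same X-rays parallel to $S_1,\ldots,S_m$. They \emph{determine convex bodies} if they verify every $K$.

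For $k=1$ there are strong positive results. Giering~\cite{Giering} showed that each planar convex body is verified by three suitable directions. Gardner and McMullen~\cite{GM} found sets of four directions that determine planar convex bodies, and by slicing these work in every dimension. Gardner and Gritzmann~\cite{GG97} proved that in the plane any seven pairwise non-parallel lattice directions will do. For general $k$, Gardner and Gritzmann~\cite{GG94} showed that each polytope is verified by $\lfloor d/(d-k)\rfloor+1$ subspaces of dimension $k$ which depend on the polytope. This leads to the following problem, for which we refer to the discussion and the open problems in~\cite[Chapter~2]{Gardner}.

\begin{quote}
\emph{Let $2\leq k\leq d-1$. Is there a finite set of $k$-dimensional subspaces of $\R^d$ that determines convex bodies?}
\end{quote}

\noindent To the best of our knowledge the answer was not known for any such pair $(d,k)$, including the case of planes in $\R^3$.

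\subsubsection*{Main contributions} We show that the answer is negative for all $2\leq k\leq d-1$ (Corollary~\ref{cor:answer}). The terminology used below is explained in Section~\ref{sec:prelim}.

Our result on polytopes uses the setting of Dostert and Jochemko~\cite{DJ}, who reconstruct polytopes from support function values. They fix the normal fan, so that the polytopes form a convex cone with the facet displacements as linear coordinates. Uniqueness then becomes a rank condition, and it fails in the interior of the cone as soon as there are more displacements than measurements. An X-ray consists of infinitely many measurements, and these are not linear in the displacements. We show that a similar comparison can nevertheless be made, in two ways.

The first way stays inside a type cone. We construct fans in $\R^3$ that allow at least a constant times $R^6$ independent displacements, while an X-ray parallel to a rational plane records only $O(R^5\log R)$ bits about the resulting lattice polytopes. It follows that for any finite set of rational hyperplanes in $\R^d$, $d\geq3$, there are arbitrarily many lattice polytopes with the same normal fan and the same X-rays (Theorem~\ref{thm:polytopes}).

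The second way applies to arbitrary subspaces. We replace the type cone by the cone $\K$ of smooth convex bodies of positive curvature and count Taylor coefficients at one boundary point. Up to order $r$ a displacement of the boundary has about $r^{d-1}$ coefficients, whereas the X-rays account for $O(r^{d-2})$. This count shows that the linearized problem has a kernel, and it also provides a right inverse which is a differential operator (Theorem~\ref{thm:structure}). An implicit function theorem then gives exact solutions. Our main result (Theorem~\ref{thm:main}) concerns every $K\in\K$ whose boundary satisfies no algebraic differential equation, which is a generic condition. It states that for \emph{every} finite set of subspaces of dimension at least two, $K$ shares its X-rays with families of convex bodies that depend on arbitrarily many parameters. Thus $K$ cannot be verified, and no adaptive choice of finitely many such X-rays identifies it.

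The same proof shows that convex bodies are not determined by the restriction of their Fourier transform to any algebraic set of codimension two (Corollary~\ref{cor:fourier}).

\subsubsection*{Related work} The classical non-uniqueness constructions~\cite{Lorentz,SSW} take repeated differences or derivatives in the given directions, and they do not yield convex sets. In the opposite direction, Fishburn, Lagarias, Reeds and Shepp~\cite{FLRS} observed that a superlevel set of a sum of functions of the single coordinates is determined by its X-rays parallel to the coordinate hyperplanes. Our genericity condition rules out local descriptions of this kind. Recent work on non-central sections, such as~\cite{HR}, uses hyperplanes in infinitely many directions.

Several of our tools have a long history. Producing many lattice polytopes by cutting off subsets of vertices goes back to Arnol'd~\cite{Arnold}. Counting Taylor coefficients to show that a generic function is not a superposition of functions of fewer variables is the classical argument for the analytic version of Hilbert's thirteenth problem~\cite{Hilbert}. Inverting an underdetermined differential operator by linear algebra on jets is a method of Gromov~\cite[Section~2.3.8]{Gromov}. The implicit function theorem with quadratic error is due to Zehnder~\cite{Zehnder}, and we use it in the form given by Hamilton~\cite{Hamilton}.

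\subsubsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the implicit function theorem. Section~\ref{sec:polytopes} treats polytopes with a fixed normal fan. In Section~\ref{sec:structure} we carry out the rank count for smooth boundaries, and in Section~\ref{sec:nonuniqueness} we deduce the main result. Section~\ref{sec:limitations} shows that its assumptions are needed. We close with open questions in Section~\ref{sec:conclusion}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{X-rays}
Background on convex bodies and polytopes can be found in~\cite{Schneider,Ziegler}. Throughout, $d\geq3$, and a \textbf{convex body} is a compact convex subset of $\R^d$ with non-empty interior. Let $\pi_S$ be the orthogonal projection onto $S^\perp$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_K g\circ\pi_S\ =\ \int_{S^\perp}g\cdot X_SK\qquad\text{for all }g\in C^\infty(S^\perp)\, .
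\end{equation}
The X-rays of a strictly convex body are continuous. Hence two strictly convex bodies have the same X-ray parallel to $S$ if and only if the integrals~\eqref{eq:fubini} agree for all $g$.

\subsection{Two cones of convex bodies}
The \textbf{support function} of $K$ is $h_K(\bw)=\max_{\bz\in K}\langle\bz,\bw\rangle$. For a polytope, the maximal domains of linearity of the support function are the normal cones of the vertices, and these are the maximal cones of the \textbf{normal fan}. The polytopes with a given normal fan form its \textbf{type cone}. Each edge is orthogonal to a wall of the fan, so the edge directions are constant on a type cone.

Let $\K$ be the set of convex bodies with $C^\infty$ boundary of positive Gauss curvature. Via support functions, $\K$ is an open convex cone in $C^\infty(\mathbb{S}^{d-1})$, and we give it this topology. It is a Baire space, and it is dense among all convex bodies in the Hausdorff metric.

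We put $n=d-1$ and write points of $\R^d$ as $(\bx,t)\in\R^n\times\R$. The \textbf{lower boundary function} of $K\in\K$ is
\[
u_K(\bx)\ =\ \min\{t\colon(\bx,t)\in K\}\, ,
\]
defined on the interior $\Omega_K$ of the projection of $K$ to $\R^n$. It is smooth with positive definite Hessian, and it is the Legendre transform of $\by\mapsto h_K(\by,-1)$. On compact subsets of $\Omega_K$ it depends continuously on $K$, together with all derivatives.

For a closed ball $B\subset\R^n$ let $\D(B)$ be the Fr\'echet space of smooth functions on $\R^n$ with support in $B$. If $B\subset\Omega_K$ and $\varphi\in\D(B)$ is small in the $C^2$-norm, then replacing $u_K$ by $u_K+\varphi$ and keeping the rest of the boundary gives a body $K(\varphi)\in\K$ which depends continuously on $\varphi$. We call $\varphi$ a \textbf{displacement}.

A \textbf{differential polynomial} $\Theta$ is a real polynomial in finitely many indeterminates $u_\alpha$, where $\alpha\in\Z_{\geq0}^n$ and $|\alpha|\geq1$. Substituting $\partial^\alpha u$ for $u_\alpha$ gives a function $\Theta[u]$. We call $K\in\K$ \textbf{transcendental} if there is no differential polynomial $\Theta\neq0$ for which $\Theta[u_K]$ vanishes identically on $\Omega_K$.

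\begin{lemma}\label{lem:generic}
The transcendental bodies form a dense $G_\delta$ subset of $\K$.
\end{lemma}
\begin{proof}
Fix $\rho\geq1$ and let $\Psi_1,\ldots,\Psi_l$ be the monomials of degree at most $\rho$ in the $u_\alpha$ with $1\leq|\alpha|\leq\rho$. Let $\mathcal{O}_\rho$ be the set of all $K$ for which the functions $\Psi_i[u_K]$ are linearly independent. Equivalently, $\det(\Psi_i[u_K](\bx_j))\neq0$ for some $\bx_1,\ldots,\bx_l\in\Omega_K$. This is an open condition. For fixed distinct points $\bx_j$ the determinant is a non-zero polynomial in the numbers $\partial^\alpha u_K(\bx_j)$, and these can be varied independently by small displacements. Hence $\mathcal{O}_\rho$ is dense. The set of transcendental bodies is $\bigcap_\rho\mathcal{O}_\rho$.
\end{proof}

\subsection{Tame maps}\label{subsec:tame}
We use the notions of \textbf{tame Fr\'echet space} and \textbf{smooth tame map} from~\cite{Hamilton} only through the following facts, for which see~\cite[Sections~II.1.3, II.2.1 and~II.2.2]{Hamilton}. The space $\D(B)$ with its $C^j$-norms is tame, and so are finite-dimensional spaces and finite products of tame spaces. Nonlinear differential operators on $B$ are smooth tame maps. The same holds for continuous linear maps from or to a finite-dimensional space, for smooth maps between finite-dimensional spaces, and for compositions of smooth tame maps.

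\begin{theorem}[{\cite[Theorem~III.3.3.1]{Hamilton}}]\label{thm:hamilton}
Let $\mathcal{F},\mathcal{G},\mathcal{H}$ be tame Fr\'echet spaces, let $\mathcal{U}\subseteq\mathcal{F}\times\mathcal{G}$ be open, and let $\Phi\colon\mathcal{U}\to\mathcal{H}$ be a smooth tame map with $\Phi(z_0,s_0)=0$. Suppose that there are smooth tame maps $V\colon\mathcal{U}\times\mathcal{H}\to\mathcal{F}$, linear in the last argument, and $\Xi\colon\mathcal{U}\times\mathcal{H}\times\mathcal{H}\to\mathcal{H}$, bilinear in the last two arguments, such that
\[
D_z\Phi(z,s)\,V(z,s)h\ =\ h+\Xi(z,s)\{\Phi(z,s),h\}
\]
for all $(z,s)\in\mathcal{U}$ and $h\in\mathcal{H}$. Then there is a smooth map $s\mapsto z(s)$, defined near $s_0$, with $(z(s),s)\in\mathcal{U}$ and $\Phi(z(s),s)=0$.
\end{theorem}

\section{Polytopes with fixed normal fan}\label{sec:polytopes}

For hyperplanes with rational normal vectors, displacements and data can be compared inside a single type cone.

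\begin{theorem}\label{thm:polytopes}
Let $S_1,\ldots,S_m\subset\R^d$ be hyperplanes with rational normal vectors and let $N\geq1$. There are $N$ pairwise affinely inequivalent $d$-dimensional lattice polytopes that have the same normal fan and the same X-rays parallel to $S_1,\ldots,S_m$.
\end{theorem}

We first work in $\R^3$. For an integer $R\geq2$ let $\Gamma=\Z^3\cap[-R,R]^3$ and consider the zonotope
\[
Z\ =\ 5\sum_{\bg\in\Gamma}[\mathbf{0},\bg]\, .
\]
It lies in a ball of radius $O(R^4)$ about the origin. Let $\mathcal{V}$ be its vertex set.

\begin{lemma}\label{lem:vertices}
There is an absolute constant $c_0>0$ such that $|\mathcal{V}|\geq c_0R^6$.
\end{lemma}
\begin{proof}
Each plane spanned by two elements of $\Gamma$ is parallel to two facets of $Z$, and a $3$-polytope has at least half as many vertices as facets. So it suffices to count these planes.

Let $H$ be one of them, with primitive normal vector $\bw\in\Z^3$, and let $l=|H\cap\Gamma|\geq3$. The polygon $\conv(H\cap\Gamma)$ has area at most $3\pi R^2$. It can be divided into at least $l-2\geq l/3$ lattice triangles, each of area at least $\|\bw\|/2$. Thus $l\leq60R^2/\|\bw\|$.

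At most $26j^2$ integer vectors have maximum norm $j$, so $\sum_{0<\|\bw\|\leq\eta R^2}\|\bw\|^{-2}\leq26\eta R^2$. For a small absolute constant $\eta>0$, the planes with $\|\bw\|\leq\eta R^2$ therefore contain altogether at most $R^6/2$ ordered pairs of elements of $\Gamma$. Every other plane contains at most $(60/\eta)^2$ pairs. Since $\Gamma$ contains at least $R^6$ linearly independent ordered pairs, the claim follows.
\end{proof}

For $\bv\in\mathcal{V}$ let $E_\bv\subset\Gamma$ be the set of primitive vectors along the edges of $Z$ that leave $\bv$. The neighbors of $\bv$ have the form $\bv+\ell\be$ with $\be\in E_\bv$ and $\ell\geq5$, and the normal cone of $\bv$ is
\[
\sigma_\bv\ =\ \{\bw\colon\langle\be,\bw\rangle\leq0\text{ for all }\be\in E_\bv\}\, .
\]
For $\bs\in[1,2]^{\mathcal{V}}$ we define
\[
P(\bs)\ =\ \conv\{\bv+s_\bv\be\colon\bv\in\mathcal{V},\ \be\in E_\bv\}\, .
\]
The next lemma shows that these polytopes form an affine cube in one type cone.

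\begin{lemma}\label{lem:typecone}
For all $\bs\in[1,2]^{\mathcal{V}}$, $\bv\in\mathcal{V}$ and $\bw\in\sigma_\bv$,
\begin{equation}\label{eq:support}
h_{P(\bs)}(\bw)\ =\ \langle\bv,\bw\rangle+s_\bv\max_{\be\in E_\bv}\langle\be,\bw\rangle\, .
\end{equation}
The polytopes $P(\bs)$ are $3$-dimensional, pairwise distinct, and have the same normal fan. Their edges are parallel to vectors in $\Z^3\cap[-2R,2R]^3$.
\end{lemma}
\begin{proof}
By continuity we may take $\bw$ in the interior of $\sigma_\bv$, so that $\kappa=\max_{\be\in E_\bv}\langle\be,\bw\rangle<0$. From every vertex $\bv'\neq\bv$ there is an edge path to $\bv$ along which $\langle\cdot,\bw\rangle$ increases. Its last edge shows that $\langle\bv',\bw\rangle\leq\langle\bv,\bw\rangle+5\kappa$. The same bound then holds on every edge that does not contain $\bv$. The generating points of $P(\bs)$ on the remaining edges are of the form $\bv+\ell\be$ with $\ell=s_\bv$ or $\ell\geq3$. This proves~\eqref{eq:support}. It also shows that $P(\bs)$ determines $\bs$.

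By~\eqref{eq:support}, the support function agrees with $\langle\bv+s_\bv\be,\cdot\rangle$ on the cone
\[
\sigma_{\bv,\be}\ =\ \{\bw\in\sigma_\bv\colon\langle\be-\be',\bw\rangle\geq0\text{ for all }\be'\in E_\bv\}\, .
\]
These cones cover $\R^3$, and the points $\bv+s_\bv\be$ are pairwise distinct. Hence the full-dimensional cones $\sigma_{\bv,\be}$ are the maximal cones of the normal fan of $P(\bs)$. They are pointed and independent of $\bs$. Each of their walls is orthogonal to an element of $\Gamma$ or to a difference of two such elements.
\end{proof}

\begin{lemma}\label{lem:fewxrays}
Let $\ba\in\Z^3$ be primitive. The lattice polytopes $P(\bs)$ with $\bs\in\{1,2\}^{\mathcal{V}}$ have at most $\exp(O(R^5\log R))$ different X-rays parallel to $\ba^\perp$. The implied constant depends only on $\ba$.
\end{lemma}
\begin{proof}
Let $\alpha(t)$ be the area of $P(\bs)\cap\{\langle\ba,\cdot\rangle=t\}$. It vanishes unless $|t|=O(R^4)$. Between consecutive integers the plane meets no vertex, so $\alpha$ is a polynomial of degree at most two there. Thus $\alpha$ is determined by its values at $O(R^4)$ fixed points of $\frac14\Z$.

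Let $t\in\frac14\Z$. By Lemma~\ref{lem:typecone}, each vertex of the section is a lattice point or has the form
\[
\bz+\frac{t-\langle\ba,\bz\rangle}{\langle\ba,\bg\rangle}\,\bg\qquad\text{with }\bz,\bg\in\Z^3\text{ and }0<|\langle\ba,\bg\rangle|\leq2R\|\ba\|_1\, .
\]
So all vertices lie in $M^{-1}\Z^3$, where $M=4\,(2R\|\ba\|_1)!$. The cross product of two integer vectors in $\ba^\perp$ is an integer multiple of $\ba$. Triangulating the section, we see that $\alpha(t)$ is an integer multiple of $\|\ba\|/(2M^2)$. Since $\alpha(t)=O(R^8)$, there are at most $\exp(O(R\log R))$ possible values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytopes}]
Consider the polytopes $P(\bs)\times[0,1]^{d-3}$ with $\bs\in\{1,2\}^{\mathcal{V}}$. They have a common normal fan, and there are at least $2^{c_0R^6}$ of them. Let $(\ba',\ba'')\in\Z^3\times\Z^{d-3}$ be normal to $S_i$. If $\ba'\neq\mathbf{0}$, then by Fubini's theorem the X-ray of the product parallel to $S_i$ is determined by that of $P(\bs)$ parallel to $(\ba')^\perp$. If $\ba'=\mathbf{0}$, it is determined by the volume of $P(\bs)$, and thus by the X-ray of $P(\bs)$ parallel to a coordinate plane. By Lemma~\ref{lem:fewxrays}, at least
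\[
2^{c_0R^6}\exp(-O(R^5\log R))
\]
of the products have the same $m$ X-rays. All their vertices lie in a set of $R^{O(1)}$ lattice points, and an affine map is determined by the images of $d+1$ affinely independent vertices. Hence each affine equivalence class contains at most $R^{O(1)}$ of them. The claim follows for large $R$.
\end{proof}

\section{Structural results}\label{sec:structure}

We now turn to arbitrary subspaces. In this section $p$ and $q$ are fixed coprime polynomials in $\R[\xi_1,\ldots,\xi_d]$ of degrees $\mu\geq1$ and $\nu\geq1$. We study the solutions of
\begin{equation}\label{eq:system}
p(\partial)G\ =\ q(\partial)G\ =\ 0
\end{equation}
along a hypersurface, where $\partial=(\partial_1,\ldots,\partial_n,\partial_t)$. In the application, $p$ and $q$ will be chosen so that all test functions $g\circ\pi_{S_i}$ from~\eqref{eq:fubini} are solutions.

\subsection{Cauchy data}\label{subsec:cauchy}
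Let $p_\mu$ be the homogeneous part of $p$ of degree $\mu$. Then
\[
c[u]\ =\ p_\mu(-\nabla u,1)
\]
defines a non-zero differential polynomial $c$. Let $u$ be a smooth function on an open set $\Omega\subseteq\R^n$ such that $c[u]$ has no zeros, and let $\Sigma_u$ be its graph. The \textbf{Cauchy data} of $G\in C^\infty(\Omega\times\R)$ are
\[
\gamma_uG\ =\ \big(\partial_t^aG(\bx,u(\bx))\big)_{a=0}^{\mu-1}\ \in\ C^\infty(\Omega)^\mu\, .
\]
Components of such vectors are indexed by $0,\ldots,\mu-1$, and $\be_0,\ldots,\be_{\mu-1}$ are the unit vectors. We call $G$ a \textbf{formal solution} along $\Sigma_u$ if $p(\partial)G$ vanishes to infinite order on $\Sigma_u$. Partial derivatives of formal solutions are again formal solutions.

Let $\Theta\neq0$ be a differential polynomial. A \textbf{$\Theta$-regular operator} $A_u$ is a matrix of linear differential operators in $\bx$ whose coefficients have the form $\Psi[u]/\Theta[u]^j$, with differential polynomials $\Psi$ and exponents $j$ that do not depend on $u$. Sums, compositions and formal adjoints $A_u^*$ of $\Theta$-regular operators are $\Theta$-regular. In a product of operators, a function stands for multiplication by that function.

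\begin{lemma}\label{lem:cauchy}
Every $Y\in C^\infty(\Omega)^\mu$ equals $\gamma_uG$ for some formal solution $G$. For every polynomial $f$ there is a unique $c$-regular operator $[f]_u$ such that
\[
\gamma_u(f(\partial)G)\ =\ [f]_u\,\gamma_uG
\]
for all formal solutions $G$. The map $f\mapsto[f]_u$ is an algebra homomorphism.
\end{lemma}
\begin{proof}
In the coordinates $(\bx,\tau)$ with $\tau=t-u(\bx)$, the operators $\partial_t$ and $\partial_j$ become $\partial_\tau$ and $\partial_j-(\partial_ju)\partial_\tau$. Hence $p(\partial)$ becomes
\[
c[u]\,\partial_\tau^\mu+\sum_{a=0}^{\mu-1}B_a\partial_\tau^a\, ,
\]
where the $B_a$ are differential operators in $\bx$ whose coefficients are differential polynomials in $u$. Put $g_j=\partial_t^jG(\bx,u(\bx))$. Then $G$ is a formal solution if and only if
\[
c[u]\,g_{j+\mu}+\sum_{a=0}^{\mu-1}B_ag_{j+a}\ =\ 0\qquad\text{for all }j\geq0\, .
\]
This recursion determines all $g_j$ from arbitrary $g_0,\ldots,g_{\mu-1}$. By Borel's lemma there is a smooth function $G$ with these derivatives, which proves the first claim.

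Define the operators
\[
T_uY\ =\ \Big(Y_1,\ldots,Y_{\mu-1},\,-c[u]^{-1}\sum_{a=0}^{\mu-1}B_aY_a\Big)\, ,\qquad D_{j,u}\ =\ \partial_j-(\partial_ju)\,T_u\, .
\]
Every smooth function $G$ satisfies
\begin{equation}\label{eq:T}
\gamma_u(\partial_tG)\ =\ T_u\gamma_uG+c[u]^{-1}\,(p(\partial)G)(\bx,u(\bx))\,\be_{\mu-1}
\end{equation}
and $\gamma_u(\partial_jG)=\partial_j\gamma_uG-(\partial_ju)\gamma_u(\partial_tG)$. So we may take $[\xi_d]_u=T_u$ and $[\xi_j]_u=D_{j,u}$ for $j\leq n$, and we obtain $[f]_u$ by forming products and sums. Uniqueness follows from the first claim, and it implies the homomorphism property.
\end{proof}

In particular, the operators $[f]_u$ commute with each other. We keep the notation $T_u=[\xi_d]_u$ and write $Q_u=[q]_u$. A displacement of the hypersurface changes these operators by a commutator.

\begin{lemma}\label{lem:variation}
For every polynomial $f$ and every smooth function $\varphi$ with compact support in $\Omega$,
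\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}[f]_{u+\varepsilon\varphi}\ =\ \varphi T_u[f]_u-[f]_u\,\varphi T_u\, .
\]
\end{lemma}
\begin{proof}
Both sides are linear in $f$ and obey the product rule, so it suffices to treat $f=\xi_1,\ldots,\xi_d$. We drop the index $u$ and denote the derivative by a dot.

Let $Y=\gamma_uG$, where $G$ is a formal solution along $\Sigma_u$. Apply~\eqref{eq:T} to this fixed $G$ and to $u+\varepsilon\varphi$, and differentiate at $\varepsilon=0$. The last term of~\eqref{eq:T} is $O(\varepsilon^2)$, and we obtain $\varphi T^2Y=\dot TY+T(\varphi TY)$. Thus $\dot T=(\varphi T-T\varphi)T$, which is the claim for $\xi_d$. Since $T$ and $D_j$ commute,
\[
\varphi TD_j-D_j\varphi T\ =\ (\varphi D_j-D_j\varphi)T\ =\ -(\partial_j\varphi)T-(\partial_ju)(\varphi T-T\varphi)T\ =\ \dot D_j\, .\qedhere
\]
\end{proof}

\subsection{The rank count}\label{subsec:rank}
The Cauchy data $Y$ of a solution of~\eqref{eq:system} satisfy $Q_uY=0$. The following theorem describes this constraint on a generic hypersurface.

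\begin{theorem}\label{thm:structure}
There are a non-zero differential polynomial $\Theta$, divisible by $c$, and $\Theta$-regular operators $L_u,M_u,C_u,C'_u$ such that
\begin{align}
Y\ &=\ L_uY_0+M_uQ_uY\, ,\label{eq:inverse}\\
C_uY_0\ &=\ C'_uQ_uY\label{eq:kernel}
\end{align}
for all $Y\in C^\infty(\Omega)^\mu$ and all $u$ for which $\Theta[u]$ has no zeros. The operator $C_u$ is scalar, and for such $u$ one of its coefficients has no zeros.
\end{theorem}

Identity~\eqref{eq:kernel} says that the restrictions of solutions to $\Sigma_u$ satisfy a differential equation. Its adjoint will give displacements that are invisible to first order. Identity~\eqref{eq:inverse} says that the restriction of a solution determines all its Cauchy data. Its adjoint will allow us to correct errors of higher order.

Both identities come from one count. Let $\mathcal{P}_r$ be the space of real polynomials of degree at most $r$ in $d$ variables, and for $r\geq\mu+\nu$ let
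\[
\mathcal{S}_r\ =\ \{g\in\mathcal{P}_r\colon(f(\partial)g)(\mathbf{0})=0\text{ for all }f\in p\,\mathcal{P}_{r-\mu}+q\,\mathcal{P}_{r-\nu}\}\, .
\]

\begin{lemma}\label{lem:count}
For all sufficiently large $r$ we have $\dim\mathcal{S}_r<\binom{r+n}{n}-1$.
\end{lemma}
\begin{proof}
The pairing $(f,g)\mapsto(f(\partial)g)(\mathbf{0})$ is non-degenerate on $\mathcal{P}_r$. Since $p$ and $q$ are coprime, $p\,\mathcal{P}_{r-\mu}\cap q\,\mathcal{P}_{r-\nu}=pq\,\mathcal{P}_{r-\mu-\nu}$. With $\delta(r)=\binom{r+d}{d}$ we get
\[
\dim\mathcal{S}_r\ =\ \delta(r)-\delta(r-\mu)-\delta(r-\nu)+\delta(r-\mu-\nu)\, .
\]
This is a second difference of a polynomial of degree $d$, and so it is $O(r^{d-2})$. On the other hand, $\binom{r+n}{n}$ is a polynomial in $r$ of degree $d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Fix $r$ as in Lemma~\ref{lem:count}. Let $g\in\mathcal{S}_r$ satisfy $g(\mathbf{0})=0$ and $\partial_tg(\mathbf{0})\neq0$. By the implicit function theorem, the conditions $u(\mathbf{0})=0$ and $g(\bx,u(\bx))=O(\|\bx\|^{r+1})$ determine the vector $(\partial^\alpha u(\mathbf{0}))_{1\leq|\alpha|\leq r}$ as a smooth function of $g$. This vector has $\binom{r+n}{n}-1$ entries. By Lemma~\ref{lem:count}, the set $\mathcal{N}$ of all vectors that arise in this way has Lebesgue measure zero.

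Now consider the expressions
\[
\mathcal{A}=\big(\partial^\alpha Y_0\big)_{|\alpha|\leq r}\, ,\qquad
\mathcal{B}=\big(([\xi^\beta]_uQ_uY)_0\big)_{|\beta|\leq r-\nu}\, ,\qquad
\omega=(T_uY)_0\, ,
\]
where $\alpha\in\Z_{\geq0}^n$ and $\beta\in\Z_{\geq0}^d$. We view them as linear forms in finitely many derivatives of $Y$. For some $\rho\geq r$, their coefficients lie in the field $\mathbb{F}$ of rational functions in the $u_\alpha$ with $1\leq|\alpha|\leq\rho$, and all denominators are powers of $c$. We claim that over $\mathbb{F}$
\begin{equation}\label{eq:ranks}
\rank(\mathcal{A},\mathcal{B},\omega)\ =\ \rank(\mathcal{A},\mathcal{B})\ <\ \rank\mathcal{B}+\binom{r+n}{n}\, .
\end{equation}

For almost all real values of the $u_\alpha$ we have $c\neq0$, the three ranks equal their ranks over $\mathbb{F}$, and $(u_\alpha)_{1\leq|\alpha|\leq r}\notin\mathcal{N}$. Fix such values, and let $u$ be a polynomial with $u(\mathbf{0})=0$ that has these derivatives at $\mathbf{0}$. We work on a neighborhood of $\mathbf{0}$ on which $c[u]$ has no zeros, and we evaluate all forms at $\mathbf{0}$.

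Let $Y$ be such that the forms $\mathcal{B}$ vanish. Write $Y=\gamma_uG$ with a formal solution $G$, and let $g\in\mathcal{P}_r$ be the Taylor polynomial of $G$ at the origin. By Lemma~\ref{lem:cauchy}, the vanishing of $\mathcal{B}$ means that $(\partial^\beta q(\partial)G)(\mathbf{0})=0$ for $|\beta|\leq r-\nu$. All derivatives of $p(\partial)G$ vanish at the origin as well. Hence $g\in\mathcal{S}_r$. Moreover,
\[
Y_0(\bx)\ =\ g(\bx,u(\bx))+O(\|\bx\|^{r+1})\, .
\]
So the values of $\mathcal{A}$ depend linearly on $g$, and the rank of $\mathcal{A}$ on the kernel of $\mathcal{B}$ is at most $\dim\mathcal{S}_r$. This gives the inequality in~\eqref{eq:ranks}. If the forms $\mathcal{A}$ vanish too, then $g(\bx,u(\bx))=O(\|\bx\|^{r+1})$. As we have avoided $\mathcal{N}$, this forces $\omega=\partial_tg(\mathbf{0})=0$. This gives the equality in~\eqref{eq:ranks}.

By~\eqref{eq:ranks}, the form $\omega$ is an $\mathbb{F}$-linear combination of $\mathcal{A}$ and $\mathcal{B}$, and some non-trivial $\mathbb{F}$-linear combination of $\mathcal{A}$ lies in the span of $\mathcal{B}$. We scale the latter combination so that one of its coefficients is $1$. Let $\Theta$ be the product of $c$ and a common denominator of all coefficients in these two relations. Each member of $\mathcal{B}$ is a $c$-regular operator applied to $Q_uY$. So the second relation has the form~\eqref{eq:kernel}, and the first has the form
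\[
(T_uY)_0\ =\ A_uY_0+A'_uQ_uY
\]
with $\Theta$-regular operators $A_u$ and $A'_u$. We apply this identity to $T_u^aY$. Since $(T_u^aY)_0=Y_a$ for $a<\mu$ and $T_u$ commutes with $Q_u$, we get
\[
Y_{a+1}\ =\ A_uY_a+A'_uT_u^aQ_uY\qquad\text{for }0\leq a\leq\mu-2\, .
\]
Now~\eqref{eq:inverse} follows by induction on $a$.
\end{proof}

\section{Non-uniqueness}\label{sec:nonuniqueness}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $K\in\K$ be transcendental, let $S_1,\ldots,S_m$ be proper subspaces of $\R^d$ of dimension at least two, and let $N\geq1$. Then every neighborhood of $K$ in $\K$ contains a continuous family of pairwise distinct bodies $K_\bs$, indexed by an open ball in $\R^N$, such that
\[
X_{S_i}K_\bs\ =\ X_{S_i}K\qquad\text{for all }\bs\text{ and all }1\leq i\leq m\, .
\]
If $N>d(d+1)$, then the family contains uncountably many pairwise affinely inequivalent bodies.
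\end{theorem}

The assumption on $K$ does not involve the subspaces. Together with Lemma~\ref{lem:generic} this answers the question from the introduction.

\begin{corollary}\label{cor:answer}
Let $2\leq k\leq d-1$. No finite set of $k$-dimensional subspaces determines convex bodies in $\R^d$. Moreover, the convex bodies that are not verified by any finite set of $k$-dimensional subspaces are dense in the Hausdorff metric.
\end{corollary}

We deduce Theorem~\ref{thm:main} from the following local statement, whose proof takes up most of this section.

\begin{proposition}\label{prop:local}
Let $p,q$ and $\Theta$ be as in Theorem~\ref{thm:structure}, and let $u_0$ be a smooth function near $\bx_0\in\R^n$ with $\Theta[u_0](\bx_0)\neq0$. Assume that $p$ is a product of real linear forms or that $u_0$ is real analytic. Let $B$ be a sufficiently small closed ball about $\bx_0$, let $\mathcal{O}$ be a neighborhood of $0$ in $\D(B)$, and let $N\geq1$. Then there are a continuous linear map $\lambda\colon L^2(B)\to\R^N$ and a continuous map $\bs\mapsto\varphi_\bs\in\mathcal{O}$, defined near $\mathbf{0}\in\R^N$, such that $\lambda(\varphi_\bs)=\bs$ and
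\begin{equation}\label{eq:invisible}
\int_B\int_{u_0(\bx)}^{u_0(\bx)+\varphi_\bs(\bx)}G(\bx,t)\,dt\,d\bx\ =\ 0
\end{equation}
for every solution $G\in C^\infty(\R^d)$ of~\eqref{eq:system}.
\end{proposition}

We keep these assumptions, and we let $\Omega\supset B$ be an open set on which $\Theta[u_0]$ has no zeros. For $\varphi\in\D(B)$ we write $u=u_0+\varphi$. The first step is to express the integral in~\eqref{eq:invisible} through the Cauchy data of $G$ on the displaced hypersurface.

\begin{lemma}\label{lem:green}
Let $B$ be sufficiently small. There are a smooth function $W$ near the graph of $u_0$ over $B$, and a nonlinear differential operator $\bb$ from a neighborhood of $0$ in $\D(B)$ to $\D(B)^\mu$, such that $\bb(0)=0$ and
\begin{equation}\label{eq:green}
\int_B\int_{u_0}^{u}\big(G-W\,p(\partial)G\big)\,dt\,d\bx\ =\ \int_B\langle\bb(\varphi),\gamma_uG\rangle\,d\bx
\end{equation}
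for all $G\in C^\infty(\Omega\times\R)$. The derivative of $\bb$ in direction $\dot\varphi\in\D(B)$ is
\begin{equation}\label{eq:Db}
D\bb(\varphi)\dot\varphi\ =\ \dot\varphi\,\be_0-T_u^*\big(\dot\varphi\,\bb(\varphi)\big)\, .
\end{equation}
\end{lemma}
\begin{proof}
We first find a smooth function $W$ near $(\bx_0,u_0(\bx_0))$ such that $p(-\partial)W=1$ and all derivatives of $W$ of order less than $\mu$ vanish on $\Sigma_{u_0}$. Since $c[u_0]$ has no zeros, the hypersurface $\Sigma_{u_0}$ is non-characteristic. If $u_0$ is analytic, $W$ exists by the Cauchy--Kovalevskaya theorem. If $p=\prod_{a=1}^\mu\langle\bv_a,\cdot\rangle$, then each $\bv_a$ is transversal to $\Sigma_{u_0}$. Put $W_0=1$, and define $W_a$ by integrating $-\langle\bv_a,\partial\rangle W_a=W_{a-1}$ along lines, with $W_a=0$ on $\Sigma_{u_0}$. By induction $W_a=O(|t-u_0(\bx)|^a)$, and we take $W=W_\mu$. We choose $B$ and $\varphi$ so small that the region between the two graphs over $B$ lies in the domain of $W$ and that $c[u]$ has no zeros.

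By the product rule,
\[
G-W\,p(\partial)G\ =\ G\,p(-\partial)W-W\,p(\partial)G\ =\ \dive\mathbf{J}\, ,
\]
where the components of $\mathbf{J}$ are fixed linear combinations of products $\partial^\beta W\,\partial^{\beta'}G$ with $|\beta|+|\beta'|<\mu$. The field $\mathbf{J}$ vanishes on $\Sigma_{u_0}$, and $u=u_0$ on the boundary of $B$. By the divergence theorem, the left side of~\eqref{eq:green} equals
\[
\int_B\big\langle\mathbf{J}(\bx,u(\bx)),(-\nabla u(\bx),1)\big\rangle\,d\bx\, .
\]
For $|\beta'|<\mu$ the chain rule expresses $(\partial^{\beta'}G)(\bx,u(\bx))$ as a linear differential operator applied to $\gamma_uG$, with differential polynomials in $u$ as coefficients. For $|\beta|<\mu$ the function $(\partial^\beta W)(\bx,u(\bx))$ vanishes wherever $\varphi$ does, and so it belongs to $\D(B)$. Integration by parts therefore produces no boundary terms and gives~\eqref{eq:green}, with an operator $\bb$ as claimed.

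To prove~\eqref{eq:Db}, let $Y\in C^\infty(\Omega)^\mu$ and write $Y=\gamma_uG$ with a formal solution $G$ along $\Sigma_u$. We differentiate~\eqref{eq:green} in direction $\dot\varphi$, keeping $G$ fixed. Since $p(\partial)G=0$ on $\Sigma_u$ and $\gamma_u(\partial_tG)=T_uY$, this yields
\[
\int_B\dot\varphi\,Y_0\ =\ \int_B\langle D\bb(\varphi)\dot\varphi,Y\rangle+\int_B\langle\bb(\varphi),\dot\varphi\,T_uY\rangle\, .
\]
As $Y$ is arbitrary, \eqref{eq:Db} follows.
\end{proof}

We introduce an auxiliary unknown $\bw\in\D(B)^\mu$ and set
\[
E(\varphi,\bw)\ =\ \bb(\varphi)+Q_u^*\bw\ \in\ \D(B)^\mu\, .
\]

\begin{lemma}\label{lem:equation}
If $E(\varphi,\bw)=0$, then $\varphi$ satisfies~\eqref{eq:invisible} for every solution $G$ of~\eqref{eq:system}. The derivative of $E$ at an arbitrary point $(\varphi,\bw)$ of its domain is
\[
DE(\varphi,\bw)(\dot\varphi,\dot\bw)\ =\ \dot\varphi\,\be_0+Q_u^*\big(\dot\bw+T_u^*(\dot\varphi\,\bw)\big)-T_u^*\big(\dot\varphi\,E(\varphi,\bw)\big)\, .
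\]
\end{lemma}
\begin{proof}
Let $E(\varphi,\bw)=0$ and let $G$ solve~\eqref{eq:system}. By~\eqref{eq:green} and Lemma~\ref{lem:cauchy},
\[
\int_B\int_{u_0}^uG\ =\ -\int_B\langle Q_u^*\bw,\gamma_uG\rangle\ =\ -\int_B\langle\bw,\gamma_u(q(\partial)G)\rangle\ =\ 0\, .
\]
Taking adjoints in Lemma~\ref{lem:variation}, we find that the derivative of $Q_u^*\bw$ in direction $\dot\varphi$ is $Q_u^*T_u^*(\dot\varphi\,\bw)-T_u^*(\dot\varphi\,Q_u^*\bw)$. Adding $Q_u^*\dot\bw$ and~\eqref{eq:Db} gives the formula.
\end{proof}

The last term of the derivative vanishes on solutions of $E=0$. It is the quadratic error that Theorem~\ref{thm:hamilton} allows.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
For small $\varphi$ the function $\Theta[u]$ has no zeros. The adjoints of~\eqref{eq:inverse} and~\eqref{eq:kernel} then read
\begin{equation}\label{eq:adjoints}
(L_u^*\bh)\,\be_0+Q_u^*M_u^*\bh\ =\ \bh\, ,\qquad(C_u^*\psi)\,\be_0-Q_u^*(C'_u)^*\psi\ =\ 0
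\end{equation}
for all $\bh\in\D(B)^\mu$ and $\psi\in\D(B)$.

The operator $C_{u_0}$ is non-zero on every non-empty open subset of $B$, and hence so is its adjoint. We can thus choose $\psi_1,\ldots,\psi_N\in\D(B)$ with disjoint supports such that the functions $\chi_i=C_{u_0}^*\psi_i$ are orthonormal in $L^2(B)$. Let $\lambda(\varphi)=(\int_B\varphi\chi_i)_{i=1}^N$, and let $\Lambda_u$ be the matrix with columns $\lambda(C_u^*\psi_j)$. Then $\Lambda_{u_0}$ is the identity matrix.

We apply Theorem~\ref{thm:hamilton} with
\[
\mathcal{F}=\D(B)\times\D(B)^\mu\, ,\qquad\mathcal{G}=\R^N\, ,\qquad\mathcal{H}=\D(B)^\mu\times\R^N
\]
to the map
\[
\Phi(\varphi,\bw,\bs)\ =\ \big(E(\varphi,\bw),\ \lambda(\varphi)-\bs\big)\, .
\]
Its domain $\mathcal{U}$ consists of all triples for which $\varphi$ lies in a fixed open neighborhood of $0$. We choose this neighborhood inside $\mathcal{O}$ and so small that Lemma~\ref{lem:green} applies, $\Theta[u]$ has no zeros, and $\Lambda_u$ is invertible. Note that $\Phi$ vanishes at the origin.

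For $(\bh,\by)\in\mathcal{H}$ let $\ba=\Lambda_u^{-1}(\by-\lambda(L_u^*\bh))$ and $\psi=\sum_ja_j\psi_j$. We define $V(\varphi,\bw,\bs)(\bh,\by)=(\dot\varphi,\dot\bw)$ by
\[
\dot\varphi\ =\ L_u^*\bh+C_u^*\psi\, ,\qquad\dot\bw\ =\ M_u^*\bh-(C'_u)^*\psi-T_u^*(\dot\varphi\,\bw)\, .
\]
This pair is linear in $(\bh,\by)$. It lies in $\mathcal{F}$ because linear differential operators do not enlarge supports. The choice of $\ba$ gives $\lambda(\dot\varphi)=\by$. By Lemma~\ref{lem:equation} and~\eqref{eq:adjoints}, the derivative of $\Phi$ with respect to $(\varphi,\bw)$ maps $(\dot\varphi,\dot\bw)$ to
\[
(\bh,\by)+\big(-T_u^*(\dot\varphi\,E(\varphi,\bw)),\ \mathbf{0}\big)\, .
\]
This is the identity required in Theorem~\ref{thm:hamilton}, with the bilinear map
\[
\Xi(\varphi,\bw,\bs)\{(\bh',\by'),(\bh,\by)\}\ =\ \big(-T_u^*(\dot\varphi\,\bh'),\ \mathbf{0}\big)\, .
\]
The maps $\Phi$, $V$ and $\Xi$ are composed of nonlinear differential operators, the linear maps $\lambda$ and $\ba\mapsto\psi$, and smooth operations on matrices. By Section~\ref{subsec:tame} they are smooth and tame.

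Theorem~\ref{thm:hamilton} now gives a smooth map $\bs\mapsto(\varphi_\bs,\bw_\bs)$ with $\varphi_\bs\in\mathcal{O}$, $\lambda(\varphi_\bs)=\bs$ and $E(\varphi_\bs,\bw_\bs)=0$. By Lemma~\ref{lem:equation}, each $\varphi_\bs$ satisfies~\eqref{eq:invisible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose non-zero vectors $\bv_i\in S_i$. Since $\dim S_i\geq2$, there are also non-zero vectors $\bv_i'\in S_i$ that are not parallel to any of $\bv_1,\ldots,\bv_m$. The polynomials
\[
p(\xi)\ =\ \prod_{i=1}^m\langle\bv_i,\xi\rangle\, ,\qquad q(\xi)\ =\ \prod_{i=1}^m\langle\bv_i',\xi\rangle
\]
are coprime. Every smooth function $G=g\circ\pi_{S_i}$ is constant in the directions $\bv_i$ and $\bv_i'$, so it solves~\eqref{eq:system}.

Let $\Theta$ be given by Theorem~\ref{thm:structure}. Since $K$ is transcendental, there is a point $\bx_0\in\Omega_K$ with $\Theta[u_K](\bx_0)\neq0$. We apply Proposition~\ref{prop:local} to $u_0=u_K$, with $\mathcal{O}$ so small that $K(\varphi)$ is defined and lies in the given neighborhood of $K$ for all $\varphi\in\mathcal{O}$. The bodies $K_\bs=K(\varphi_\bs)$ are pairwise distinct because $\lambda(\varphi_\bs)=\bs$. The left side of~\eqref{eq:invisible} equals $\int_KG-\int_{K_\bs}G$. By~\eqref{eq:fubini}, $K_\bs$ and $K$ therefore have the same X-rays parallel to $S_1,\ldots,S_m$.

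For the last claim fix a parameter $\bs'$. The invertible affine maps $F$ with $B\subset\Omega_{F(K_{\bs'})}$ form an open subset of $\R^{d(d+1)}$. On this set the map
\[
F\ \longmapsto\ \lambda\big(u_{F(K_{\bs'})}-u_K\big)\ \in\ \R^N
\]
is smooth. If $K_\bs=F(K_{\bs'})$, then its value at $F$ is $\bs$. For $N>d(d+1)$ each affine equivalence class thus corresponds to a set of parameters of measure zero, and there must be uncountably many classes.
\end{proof}

The X-ray $X_SK$ corresponds to the restriction of the Fourier transform of the indicator function of $K$ to $S^\perp$. The analytic case of Proposition~\ref{prop:local} allows us to replace $\bigcup_iS_i^\perp$ by any algebraic set of codimension at least two.

\begin{corollary}\label{cor:fourier}
Let $\mathcal{Z}\subset\mathbb{C}^d$ be a non-empty algebraic set of dimension at most $d-2$. There are distinct convex bodies $K,K'\subset\R^d$ such that
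\[
\int_Ke^{\zeta_1z_1+\cdots+\zeta_dz_d}\,d\bz\ =\ \int_{K'}e^{\zeta_1z_1+\cdots+\zeta_dz_d}\,d\bz\qquad\text{for all }\zeta\in\mathcal{Z}\, .
\]
\end{corollary}
\begin{proof}
Let $I$ be the ideal of real polynomials that vanish on $\mathcal{Z}$. Its complex zero set is the union of $\mathcal{Z}$ and its complex conjugate, which contains no hypersurface. Choose $0\neq p\in I$. For each irreducible factor of $p$, the members of $I$ divisible by it form a proper subspace of $I$. Any $q\in I$ outside these finitely many subspaces is coprime to $p$. The real and imaginary parts of the given exponentials solve~\eqref{eq:system}.

Choose a polynomial $u_0$ whose Hessian at $\mathbf{0}$ is positive definite and for which $\Theta[u_0](\mathbf{0})\neq0$. For small $\eta>0$ and large $\theta$ the set $K=\{(\bx,t)\colon\|\bx\|\leq\eta,\ u_0(\bx)\leq t\leq\theta\}$ is a convex body. By Proposition~\ref{prop:local}, we obtain $K'$ by replacing $u_0$ with $u_0+\varphi_\bs$, where $\bs\neq\mathbf{0}$ and $\varphi_\bs$ is small enough to preserve convexity.
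\end{proof}

\section{Limitations}\label{sec:limitations}

Theorem~\ref{thm:main} makes one assumption on the subspaces and one on the body. Known results show that neither can be removed.

\subsection{One-dimensional X-rays}
Gardner and McMullen~\cite{GM} proved that planar convex bodies are determined by any four directions whose slopes have transcendental cross ratio. Take four such directions in a two-dimensional subspace $H\subset\R^d$. The corresponding X-rays of a convex body $K$ determine each section of $K$ by a translate of $H$ that meets its interior, and so they determine $K$. Together with Corollary~\ref{cor:answer} this shows that, for $1\leq k\leq d-1$, convex bodies in $\R^d$ are determined by a suitable finite set of $k$-dimensional X-rays if and only if $k=1$. The same example shows that Corollary~\ref{cor:fourier} fails for a union of four hyperplanes. Our proof does not apply to lines because the polynomials $p$ and $q$ would have a common factor.

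\subsection{Special bodies}
The following example is an instance of the observation in~\cite{FLRS}. Let $K=\{G\geq0\}$ be the ellipsoid given by $G(\bz)=1-\sum_{i=1}^dz_i^2/a_i^2$. The function $G$ is a sum of functions of single coordinates. If a convex body $K'$ has the same X-rays as $K$ parallel to the coordinate hyperplanes, then~\eqref{eq:fubini} gives
\[
0\ =\ \int_KG-\int_{K'}G\ =\ \int_{K\triangle K'}|G|\, ,
\]
and hence $K'=K$. So some bodies in $\K$ are verified by $d$ hyperplanes. Similarly, by~\cite{GG94} the polytopes in Theorem~\ref{thm:polytopes} have to depend on the given hyperplanes.

\section{Concluding remarks}\label{sec:conclusion}

We have shown that convexity does not compensate for having only finitely many X-rays of dimension at least two. Both of our constructions compare the number of ways to displace the boundary with the amount of data that the X-rays record.

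For polytopes the picture is less complete than for general convex bodies. Theorem~\ref{thm:polytopes} uses rational hyperplanes in an essential way. We do not know whether finitely many generic planes distinguish all polytopes in $\R^3$, or what happens for polytopes when $2\leq k\leq d-2$. For smooth bodies, Theorem~\ref{thm:main} shows that a body in $\K$ can be verified by subspaces of dimension at least two only if its boundary satisfies an algebraic differential equation. It would be interesting to know whether the boundary of every such body is locally, near almost every point, a regular level set of a sum $\sum_ig_i\circ\pi_{S_i}$.

\begin{thebibliography}{99}

\bibitem{Arnold}
{\sc V.~I. Arnol'd}, {\em Statistics of integral convex polygons}, Funct. Anal. Appl., 14 (1980), pp.~79--81.

\bibitem{DJ}
{\sc M.~Dostert and K.~Jochemko}, {\em Learning polytopes with fixed facet directions}, arXiv:2201.03419 (2022).

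\bibitem{FLRS}
{\sc P.~C. Fishburn, J.~C. Lagarias, J.~A. Reeds, and L.~A. Shepp}, {\em Sets uniquely determined by projections on axes. I. Continuous case}, SIAM J. Appl. Math., 50 (1990), pp.~288--306.

\bibitem{Gardner}
{\sc R.~J. Gardner}, {\em Geometric Tomography}, Cambridge University Press, second~ed., 2006.

\bibitem{GG94}
{\sc R.~J. Gardner and P.~Gritzmann}, {\em Successive determination and verification of polytopes by their X-rays}, J. London Math. Soc. (2), 50 (1994), pp.~375--391.

\bibitem{GG97}
{\sc R.~J. Gardner and P.~Gritzmann}, {\em Discrete tomography: determination of finite sets by X-rays}, Trans. Amer. Math. Soc., 349 (1997), pp.~2271--2295.

\bibitem{GM}
{\sc R.~J. Gardner and P.~McMullen}, {\em On Hammer's X-ray problem}, J. London Math. Soc. (2), 21 (1980), pp.~171--175.

\bibitem{Giering}
{\sc O.~Giering}, {\em Bestimmung von Eibereichen und Eik\"orpern durch Steiner-Symmetrisierungen}, Bayer. Akad. Wiss. Math.-Natur. Kl. S.-B. (1962), pp.~225--253.

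\bibitem{Gromov}
{\sc M.~Gromov}, {\em Partial Differential Relations}, Springer, 1986.

\bibitem{HR}
{\sc J.~Haddad and D.~Ryabogin}, {\em On convex bodies with constant non-central sections}, arXiv:2605.00299 (2026).

\bibitem{Hamilton}
{\sc R.~S. Hamilton}, {\em The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. (N.S.), 7 (1982), pp.~65--222.

\bibitem{Hammer}
{\sc P.~C. Hammer}, {\em Problem 2}, in Convexity, Proc. Sympos. Pure Math., vol.~VII, Amer. Math. Soc., 1963, pp.~498--499.

\bibitem{Hilbert}
{\sc D.~Hilbert}, {\em Mathematical problems}, Bull. Amer. Math. Soc., 8 (1902), pp.~437--479.

\bibitem{Lorentz}
{\sc G.~G. Lorentz}, {\em A problem of plane measure}, Amer. J. Math., 71 (1949), pp.~417--426.

\bibitem{Schneider}
{\sc R.~Schneider}, {\em Convex Bodies: The Brunn--Minkowski Theory}, Cambridge University Press, second expanded~ed., 2014.

\bibitem{SSW}
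{\sc K.~T. Smith, D.~C. Solmon, and S.~L. Wagner}, {\em Practical and mathematical aspects of the problem of reconstructing objects from radiographs}, Bull. Amer. Math. Soc., 83 (1977), pp.~1227--1270.

\bibitem{Zehnder}
{\sc E.~Zehnder}, {\em Generalized implicit function theorems with applications to some small divisor problems. I}, Comm. Pure Appl. Math., 28 (1975), pp.~91--140.

\bibitem{Ziegler}
{\sc G.~M. Ziegler}, {\em Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}

\end{document}
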